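# A short proof that graphs with maximum average degree below 5/2 have I,F-partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandt, Ferrara, Kumbhat, Loeb, Stolee and Yancey proved that the vertices of every graph with maximum average degree less than 5/2 can be partitioned into a 2-independent set and an induced forest. Such graphs are therefore star 4-colorable. We give a short, self-contained proof, which also covers their precoloring version. It consists of one lemma, four local reductions and a double count.

## 1. Introduction

Graphs are finite and simple. We write $e(S)$ for the number of edges of $G[S]$, $d(v)$ for the degree of $v$, and $N[v]$ for its closed neighborhood. The *maximum average degree* $\operatorname{mad}(G)$ is the maximum of $2e(S)/|S|$ over nonempty vertex sets $S$.

A set $I$ is *2-independent* if its vertices are pairwise at distance at least 3. Equivalently, $|N[v]\cap I|\le 1$ for every vertex $v$. An *I,F-partition* is a partition of $V(G)$ into a 2-independent set and a set inducing a forest. A *star coloring* is a proper coloring in which any two color classes induce a star forest.

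**Theorem 1** (Brandt et al. [2]). *If $\operatorname{mad}(G)<5/2$, then $G$ has an I,F-partition, and hence a star 4-coloring.*

**Previous work.** Albertson et al. [1] introduced I,F-partitions as a route to star 4-colorings. Timmons [7] obtained them for $\operatorname{mad}(G)<7/3$, and Bu et al. [3] for $\operatorname{mad}(G)<26/11$. The bound $5/2$ is sharp for I,F-partitions, and it answered a question of Cranston and West [5].

The only earlier proof of Theorem 1 that I know is the original one, which uses the potential method of Kostochka and Yancey [6]. It gives a vertex weight 1, 4 or 5 according as the vertex is preassigned to the 2-independent set, preassigned to the forest, or unassigned. Its key step is a "gap lemma", which bounds the potential of proper subsets from below. That step is supported by a claim about cutsets, a classification of five exceptional subgraphs, and a reassignment lemma. The proof then excludes eight configurations and applies three discharging rules.

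**What is new.** We give meanings to the two missing weights, 2 and 3. The resulting statement, Theorem 2 below, is easier to prove by induction, for two reasons.

- With weight 2 available, a solved set of small potential can be replaced by a *single vertex*. The gap lemma then has one trivial exception and needs no auxiliary claims. It also eliminates all vertices of weight 1, which [2] must carry through the reductions and the discharging.
- With all five weights available, two adjacent unconstrained vertices of degree 2 can be deleted at the price of *subtracting 2 from one neighboring weight*, whatever the surrounding degrees are. No analysis of threads or of vertices of degree 4 remains, and one double count replaces the discharging rules.

The framework, including the strategy of solving a set of small potential and then replacing it, is that of [2]. Steps 1, 2 and 4 below adapt reductions used there. The form of our gap lemma parallels a lemma of Chen et al. [4] on edge decompositions, in which a set is contracted to a vertex of capacity zero. No result from these papers is assumed.

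## 2. The weighted statement

A *weighted graph* is a graph $G$ with a function $w:V(G)\to\{1,2,3,4,5\}$. The *potential* of a vertex set $S$ is
$$\rho(S)=\sum_{v\in S}w(v)-4e(S).$$
Call $G$ *sparse* if $\rho(S)\ge1$ for every nonempty $S$.

A *solution* is a 2-independent set $I$ such that $G-I$ is a forest and every vertex $v$ meets the requirement for its weight:

| $w(v)$ | requirement |
|:-:|:--|
| 5 | none |
| 4 | $v\notin I$ |
| 3 | no neighbor of $v$ is in $I$ |
| 2 | $v\notin I$, and no neighbor of $v$ is in $I$ |
| 1 | $v\in I$ (and so no neighbor of $v$ is in $I$) |

**Theorem 2.** *Every sparse weighted graph has a solution.*

When all weights are 5, sparsity says exactly that $\operatorname{mad}(G)<5/2$, and a solution and its complement form an I,F-partition.

We use two operations on a vertex $v$. By the table, neither weakens the requirement at $v$.

- If $w(v)\ge2$, we may *ban* $v$ by rounding $w(v)$ down to an even number. This lowers the weight by at most 1 and keeps $v$ out of every solution.
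- If $w(v)\ge3$, we may subtract 2 from $w(v)$. This keeps all neighbors of $v$ out of every solution.

## 3. Proof of Theorem 2

Let $G=(V,E)$ be a counterexample with $|V|+|E|$ minimum. Then $G$ is connected. Also $|V|\ge2$, since a one-vertex graph has the solution $V$ if its weight is 1, and the solution $\varnothing$ otherwise.

**Gap Lemma.** *If $\varnothing\ne S\subsetneq V$ and $\rho(S)\le2$, then $S$ is a single vertex of weight 2.*

*Proof.* Suppose not, and let $S$ violate the lemma with $\rho(S)$ minimum. Then $\rho(S)\in\{1,2\}$, and no nonempty proper subset of $V$ has potential less than $\rho(S)$. Choose $s\in S$ with a neighbor outside $S$. The graph $G[S]$ is sparse, and if $\rho(S)=2$, it remains sparse when we ban $s$. Hence $G[S]$ has a solution $J$, with $s\notin J$ if $\rho(S)=2$.

Form a weighted graph $G'$, with potential $\rho'$, from $G-S$ as follows:

- reset to 2 the weight of every vertex that has a neighbor in $J$;
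- add a vertex $z$ of weight 2, adjacent to every vertex that has a neighbor in $S\setminus J$.

Then $G'$ is smaller than $G$. This is clear if $|S|\ge2$. If $S=\{s\}$, then $w(s)=1$ and $J=S$, so the edges at $s$ are lost.

*The graph $G'$ is sparse.* Let $\varnothing\ne T\subseteq V\setminus S$. Suppose $T$ sends $k$ edges to $J$ and $m$ edges to $S\setminus J$, and put
$$r=\rho(T)-3k=\rho(S\cup T)-\rho(S)+k+4m .$$
Resetting a weight lowers it by at most 3, so $\rho'(T)\ge r$ and $\rho'(T\cup\{z\})\ge r+2-4m$. It therefore suffices to show that
$$r\ge 4m-1\qquad\text{and}\qquad r\ge1. \tag{1}$$
The first inequality holds because $\rho(S\cup T)-\rho(S)\ge-1$. The second follows from the first if $m\ge1$, and from the sparsity of $G$ if $k=0$.

If $m=0$ and $k\ge1$, we need only $\rho(S\cup T)\ge\rho(S)$. This is clear if $\rho(S)=1$. If $\rho(S)=2$, then $s\in S\setminus J$, so $T$ contains no neighbor of $s$. Thus $S\cup T\ne V$, and the choice of $S$ gives the inequality.

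So $G'$ has a solution $I'$. Moreover, applying (1) to $T=\{u\}$, where $r=w(u)-3k\le5-3k$, shows the following for every $u\notin S$:

- (a) $u$ has at most one neighbor in $J$, and if it has one, then $w(u)\ge4$;
- (b) $u$ has at most one neighbor in $S\setminus J$.

*The set $I=J\cup I'$ is a solution of $G$.* The vertices given weight 2 in $G'$ ensure that $I'$ contains neither $z$ nor any vertex with a neighbor in $S$. We check 2-independence and the requirements by examining $N[u]\cap I$ for each $u\in V$.

- If $u\in S$, this set is the same as for $J$ in $G[S]$.
- If $u\notin S$ has no neighbor in $J$, this set is the same as for $I'$ in $G'$, and the weight of $u$ is unchanged.
- If $u\notin S$ has a neighbor in $J$, then $u$ has weight 2 in $G'$. By (a), the set consists of that one neighbor, and $w(u)\ge4$ permits this.

Finally, a cycle of $G-I$ can lie neither in $G[S]-J$ nor in $G'-I'$, so it meets both $S\setminus J$ and $V\setminus S$. Take a maximal subpath of the cycle outside $S$. Its ends are distinct by (b), and both are adjacent to $z$ in $G'$. This gives a cycle in $G'-I'$, which is impossible. So $I$ is a solution of $G$, a contradiction. ∎

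By the lemma, **all weights in $G$ are at least 2**, and every proper subset of $V$ with at least two vertices has potential at least 3. This has the following consequence.

> $(\ast)$ If we delete at least one vertex of $G$ and lower some remaining weights, keeping them positive, then every nonempty set whose total weight drops by at most 2 still has positive potential.

Call a vertex *light* if it has degree 2 and weight 5.

**Step 1.** *Every vertex has degree at least 2.*

Otherwise some $v$ has degree 1. Delete $v$ and ban its neighbor. By $(\ast)$ the resulting graph is sparse, so it has a solution. This solution avoids $N[v]$, and it solves $G$ because $w(v)\ge2$.

**Step 2.** *No vertex has degree 2 and weight 4.*

Suppose $v$ is such a vertex, with neighbors $a$ and $b$. If $ab\in E$, then $\rho(\{v,a,b\})\le2$, so $G$ is this triangle by the lemma. Sparsity gives $w(a)+w(b)\ge9$, say $w(a)=5$ and $w(b)\ge4$. Then $\{a\}$ is a solution.

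If $ab\notin E$, replace the path $avb$ by the edge $ab$. The new graph is sparse, since a set $W$ containing $a$ and $b$ now has potential $\rho(W)-4=\rho(W\cup\{v\})$. So it has a solution. This also solves $G$, because subdividing $ab$ shortens no distance and creates no cycle avoiding the solution.

**Step 3.** *No two light vertices are adjacent.*

Suppose $x$ and $y$ are adjacent light vertices. Let $a$ and $b$ be their respective other neighbors, possibly equal, and assume $w(a)\ge w(b)$.

If $w(a)=2$, then $\rho(\{a,x,y,b\})\le2$, so this set is $V$ by the lemma. Step 1 gives $|E|\ge|V|$, so $\rho(V)\le\sum_{v\in V}(w(v)-4)\le0$, a contradiction.

Hence $w(a)\ge3$. Delete $x$ and $y$, and subtract 2 from the weight of $a$. By $(\ast)$ the resulting graph has a solution $I$, and $I$ contains no neighbor of $a$. Every cycle of $G$ through $x$ or $y$ contains all of $a,x,y,b$. So if $a$ or $b$ is in $I$, then $I$ solves $G$.

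Otherwise, $I$ avoids $N[a]\cup N[x]\cup N[y]$. Since $a\notin I$, the new weight of $a$ is not 1, so its original weight is at least 4. Therefore $I\cup\{x\}$ solves $G$.

**Step 4.** *No vertex of degree 3 and weight 5 has three light neighbors.*

Suppose $v$ is such a vertex. By Step 3, each neighbor of $v$ has its other neighbor outside $N[v]$. Call these vertices $a_1,a_2,a_3$; they need not be distinct. Delete $N[v]$ and ban $a_1,a_2,a_3$.

The total weight drops by at most 3. A remaining set $W$ that loses 3 contains every $a_i$, so its original potential satisfies
$$\rho(W)=\rho(W\cup N[v])-4\cdot5+6\cdot4\ge5.$$
Together with $(\ast)$, this shows that the resulting graph is sparse. So it has a solution $I$, which avoids $a_1,a_2,a_3$. Thus no vertex of $I$ is within distance 2 of $v$. All vertices of $N[v]$ have weight 5, and every cycle meeting $N[v]$ passes through $v$. Hence $I\cup\{v\}$ solves $G$.

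**The count.** Let $L$ be the set of light vertices, and let $\ell(v)$ be the number of light neighbors of $v$. By Steps 1 and 2, a vertex $v\notin L$ either satisfies $2w(v)\le3d(v)$, or has degree 3 and weight 5. Using $\ell(v)\le d(v)$ in the first case and Step 4 in the second, we get
$$4d(v)-2w(v)\ge\ell(v).$$
For $v\in L$, the left side equals $-2$. By Step 3, exactly $2|L|$ edges join $L$ to $V\setminus L$. Therefore
$$-2\rho(V)=\sum_{v\in V}\bigl(4d(v)-2w(v)\bigr)\ \ge\ \sum_{v\notin L}\ell(v)-2|L|=0 .$$
This contradicts $\rho(V)\ge1$ and proves Theorem 2. ∎

## 4. Consequences

For completeness we recover all the main statements of [2]. The deductions are standard [1, 2].

**Theorem 1.** Theorem 2 with all weights 5 gives a 2-independent set $I$ such that $G-I$ is a forest. Root each tree of this forest and color its vertices by depth modulo 3. Give $I$ a fourth color. The coloring is proper, so it suffices to exclude a 2-colored path $v_1v_2v_3v_4$.

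Such a path avoids $I$, since $I$ is 2-independent. In the forest, two neighbors of a vertex have the same color only if both are its children. So $v_3$ is a child of $v_2$ and $v_2$ is a child of $v_3$, which is impossible. ∎

**Planar graphs** ([2, Corollary 1.2]). By Euler's formula, a planar graph of girth at least 10 has maximum average degree less than $5/2$. It is therefore star 4-colorable.

**Precoloring** ([2, Theorem 1.4]). Suppose $V(G)$ is partitioned into sets $I_0,F_0,U$, and every nonempty $S\subseteq V(G)$ satisfies
$$|S\cap I_0|+4|S\cap F_0|+5|S\cap U|-4e(S)>0.$$
Then $G$ has an I,F-partition with $I_0$ in the 2-independent set and $F_0$ in the forest. This is Theorem 2 with weights $1,4,5$ on $I_0,F_0,U$, respectively.

**Sharpness** (the example of [2]). Take a cycle $C$. For each $v\in V(C)$, add a new triangle $a_vb_vc_v$ and the edge $va_v$. A 2-independent set meeting all these triangles must avoid $C$, so there is no I,F-partition.

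To compute the maximum average degree, let each edge share 4 units between its ends. The edges $va_v$, $a_vb_v$ and $a_vc_v$ give 1 unit to the first-named end and 3 to the second. All other edges split evenly. Every vertex receives exactly 5 units. Thus $4e(S)\le5|S|$ for all $S$, with equality for the whole graph, and the maximum average degree is exactly $5/2$.
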